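\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{remarks}[theo]{Remarks}

\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tod}{\overset{d}{\to}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\allowdisplaybreaks[1]

\begin{document}

\title[Poisson structure of Gaussian extremes]{The Poisson structure of Gaussian extremes without Berman's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We show that the largest values of a Gaussian sequence form a Poisson process with an independent random shift as soon as the correlations tend to zero. Neither a rate nor any regularity of the decay is needed, and the approximation holds in total variation. For Gaussian vectors with unit variances and arbitrary correlations we find the exact condition: the top spacings have the classical exponential limit if and only if the two highest coordinates are asymptotically uncorrelated. When the correlations are non-negative, an exponential limit for the first spacing alone forces the whole Poisson structure. We prove the same structure for sequences of dependent suprema of Gaussian processes with trend and common noise, with no self-similarity or local stationarity, and for every continuous stationary Gaussian process whose correlation function vanishes at infinity. In particular, the Poisson structure survives in the strongly dependent regimes where the maximum is asymptotically Normal.

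\section{Introduction}

Let $\{X_i(t),t\in T\}$, $i=1,2,\ldots$, be jointly Gaussian, identically distributed centered processes, and let $\{W(t),t\in T\}$ be a process independent of them. Given non-negative trend functions $g_i$, put
\begin{equation}\label{eq:Q}
Q_i:=\sup_{t\in T}\bigl(X_i(t)+W(t)-g_i(t)\bigr),\qquad i=1,2,\ldots,
\end{equation}
and write $M_n^{(1)}\ge M_n^{(2)}\ge\cdots$ for the order statistics of $Q_1,\ldots,Q_n$. For $T=(0,\infty)$ the $Q_i$ are the backlogs in a fork-join network with common input $W$, or the maximal losses of $n$ lines of business in a common environment; see \cite{JP22,MSJVZ}. If $T$ is a single point and $W=g_i=0$, they are an ordinary Gaussian sequence. Our subject is the joint law of the largest order statistics as $n\to\infty$.

For a stationary standard Normal sequence with correlations $r_m$, the classical theory is organised around the size of $r_m\log m$. Under Berman's condition $r_m\log m\to0$, the maximum has a Gumbel limit and the exceedances converge to a Poisson process \cite{Ber64,LLR}. If $r_m\log m$ has a finite positive limit, these become a Gumbel plus a Normal variable, and a Cox process \cite{LLR,MY75}. If $r_m\log m\to\infty$ regularly enough, the maximum is asymptotically Normal. This is due to Mittal and Ylvisaker \cite{MY75}, who also showed that some regularity is necessary; Li and Muirhead \cite{LM26} have recently weakened the regularity required. Under strong dependence, Gumbel and Poisson limits have been obtained after subtracting the sample mean, under conditions such as $n^{-1}\sum_{m\le n}|r_m-r_n|=o(1/\log n)$; see \cite{HM99,HPQ09}.

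Ji and Peng \cite{JP22,JP22b} found the same three limit laws in the model \eqref{eq:Q} with independent, self-similar and locally stationary $X_i$. In \cite{JP22} they treat one order statistic at a time. They note that the mixing conditions behind the classical point process method are not available, so that a Poisson approximation may be impossible.

These descriptions of the largest values on the scale of their spacings rest on a comparison with an independent sequence, possibly with a common term added. They therefore need control of the correlations at the precision $1/\log n$, and for suprema they need exact tail asymptotics. We show that such information is relevant only to the \emph{position} of the extremal process. Its \emph{shape} is universal:
\begin{equation}\label{eq:informal}
\bigl(M_n^{(1)},\ldots,M_n^{(k)}\bigr)\approx\bigl(S_n-a_n\log\Gamma_1,\ldots,S_n-a_n\log\Gamma_k\bigr)
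\end{equation}
in total variation. Here $a_n$ is explicit, $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process on $(0,\infty)$, and the random variable $S_n$ is independent of them. More precisely:

\begin{itemize}
\item For Gaussian vectors with unit variances, arbitrary correlations and expected maximum $u_n\to\infty$, Theorem \ref{Thm:1} gives a necessary and sufficient condition for \eqref{eq:informal} with $a_n=1/u_n$. The condition is that the correlation coefficient between the two highest sites tends to zero. It is also equivalent to the weak convergence of the spacings to their classical limit, and, for non-negative correlations, to the convergence of the first spacing alone.

\item Theorem \ref{Thm:2} proves \eqref{eq:informal} for the suprema \eqref{eq:Q}. The processes $X_i$ may be dependent, with cross-correlations that decay arbitrarily slowly and irregularly. Nothing is assumed about their local behaviour, and $W$ need not be Gaussian.

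\item Consequently \eqref{eq:informal} holds for \emph{every} stationary Gaussian sequence with $r_m\to0$, and for the maxima over unit intervals of \emph{every} continuous stationary Gaussian process with $r(t)\to0$ (Corollary \ref{Cor:stat}). This is just the assumption of mixing in the sense of ergodic theory. Ergodicity is not enough.

\item In the model of \cite{JP22} the Poisson structure is present in all three regimes, including the Normal one (Corollary \ref{Cor:JP}). This accounts for the resemblance to stationary Normal sequences observed there. In both settings the three regimes record only whether $S_n$ fluctuates on a scale smaller than, equal to or larger than $a_n$.
\end{itemize}

We do not determine the law of $S_n$ in general. It depends on the details of the correlations, and by Proposition \ref{Prop:cons} it can be read off from any limit theorem for a single order statistic.

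The main step of the proof is to condition on everything except $k$ Gaussian directions, one for each of the $k$ highest sites. These directions move the top values and hardly affect their competitors, and the Gaussian density along them is nearly exponential. The principle that an invariance of the Gaussian measure forces Poisson statistics is not new. In spin glass theory, the Ghirlanda--Guerra identities \cite{GG98} give Poisson--Dirichlet Gibbs weights when the overlap takes only two values; see \cite{Tal11}, and \cite{AZ14} for a log-correlated field. Biskup and Louidor \cite{BL16} obtained the extremal process of the planar free field from Liggett's theorem \cite{Lig78} on invariant particle systems, and Ganguly and Nam \cite{GN23} used such an invariance for general log-correlated fields. Those ideas motivated this work. For scalar mixing sequences the weak convergence of the spacings could probably also be extracted from them, although we know of no such statement. The proofs below use neither Gibbs measures nor tightness of the maximum.

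The paper is arranged as follows. Section 2 makes \eqref{eq:informal} precise and collects the Gaussian tools. The results are stated in Section 3 and proved in Section 4. Two elementary statements from Section 2 are proved in the Appendix.

\section{Preliminaries}

\subsection{Randomly shifted Poisson extremes}\label{Sec:P}

Consider a triangular array whose $n$th row is $Q_1,\ldots,Q_n$. Let $J_1,\ldots,J_n$ list the indices in decreasing order of $Q_i$, with ties broken by the index, so that $M_n^{(l)}=Q_{J_l}$. Throughout, $E_1,E_2,\ldots$ are independent unit exponential variables, $(\Gamma_l)$ is as in \eqref{eq:informal}, and $\TV(\cdot,\cdot)$ is the total variation distance between the laws of its arguments. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\begin{de}\label{De:P}
The array has \emph{shifted Poisson extremes with scale $a_n>0$} if for every $k$ there are a random variable $S_n$ and an exchangeable $k$-tuple $(\widetilde J_1,\ldots,\widetilde J_k)$ of indices, jointly independent of $(\Gamma_l)$, such that
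\[
\TV\Bigl(\bigl(J_l,M_n^{(l)}\bigr)_{l\le k},\ \bigl(\widetilde J_l,S_n-a_n\log\Gamma_l\bigr)_{l\le k}\Bigr)\to0,\qquad n\to\infty.
\]
\end{de}

By a diagonal argument, it suffices to find, for each $k$ and $\delta>0$, variables for which the upper limit of this distance is at most $\delta$. Letting $k$ grow slowly with $n$, one can also take the same $S_n$ for all $k$.

\begin{prop}\label{Prop:cons}
Suppose that the array has shifted Poisson extremes with scale $a_n$.
\begin{itemize}
\item[(i).] For every $k$, the vector $\bigl(l\,a_n^{-1}(M_n^{(l)}-M_n^{(l+1)})\bigr)_{l\le k}$ converges to $(E_1,\ldots,E_k)$ in total variation.
\item[(ii).] Let $e_n>0$ and $d_n$ be constants with $a_n/e_n\to\theta\in[0,\infty)$. If $e_n^{-1}(M_n^{(k)}-d_n)$ converges in distribution for one value of $k$, then there is a variable $S$, independent of $(\Gamma_l)$, such that
\[
\bigl(e_n^{-1}(M_n^{(l)}-d_n)\bigr)_{l\ge1}\tod\bigl(S-\theta\log\Gamma_l\bigr)_{l\ge1}.
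\]
The law of $S$ is determined by that one limit law and $\theta$. If $\theta>0$, the point process $\sum_{i\le n}\delta_{(Q_i-d_n)/e_n}$ converges on $(-\infty,\infty]$ to a Cox process with intensity $\theta^{-1}e^{(S-x)/\theta}dx$.
\end{itemize}
\end{prop}

We shall verify Definition \ref{De:P} in the following form. Vectors indexed by a set $I$ of integers are listed in increasing order of the index.

\begin{lem}\label{Lem:exp}
Write $I=\{J_1,\ldots,J_k\}$. Suppose that for all $k$ and $\delta>0$, and all large $n$, there is a random variable $S$ such that
\[
\TV\Bigl(\bigl(I,S,(a_n^{-1}(Q_i-S))_{i\in I}\bigr),\ \bigl(I,S,(E_1,\ldots,E_k)\bigr)\Bigr)\le\delta,
\]
where the $E_l$ are independent of $(I,S)$. Then the array has shifted Poisson extremes with scale $a_n$.
\end{lem}

\subsection{Gaussian tools}

Let $Y$ be an almost surely (a.s.) bounded centered Gaussian process on a countable set, with variances at most $s^2$. We use the following standard facts; see \cite[Chapter 2]{AT07} and \cite[Chapter 3]{LT91}. The Borell--TIS inequality states that $\E{\sup Y}<\infty$ and
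\[
\pk{\sup Y>\E{\sup Y}+x}\le e^{-x^2/(2s^2)},\qquad x>0.
\]
The maximum of finitely many jointly Gaussian variables, with arbitrary means and with variances at most $s^2$, has variance at most $s^2$. By Sudakov's minoration, the index set of $Y$ has an $\eta$-net for the metric $\|Y(t)-Y(t')\|_{L^2}$ with at most $\exp(C\eta^{-2}(\E{\sup Y})^2)$ points, where $C$ is universal. By the Sudakov--Fernique inequality, $m$ jointly Gaussian standard variables with correlations at most $\ve$ have expected maximum at least $(\sqrt{1-\ve}-o(1))\sqrt{2\log m}$ as $m\to\infty$.

The next lemma turns a bound on the multiplicity of a family of shifts into a bound on a probability.

\begin{lem}\label{Lem:count}
Let $X$ be a centered Gaussian vector in $\R^n$ with covariance matrix $\Sigma$. Let $(A_\alpha,\lambda_\alpha)$ be finitely many pairs of a Borel set and a vector, with
\[
\lambda_\alpha^\top z-\tfrac12\lambda_\alpha^\top\Sigma\lambda_\alpha\ge c\qquad\text{for all }z\in A_\alpha.
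\]
Suppose that for each $z\in\R^n$ there are at most $m$ indices $\alpha$ with $z+\Sigma\lambda_\alpha\in A_\alpha$. Then $\sum_\alpha\pk{X\in A_\alpha}\le me^{-c}$.
\end{lem}

{\bf Proof:} By the Cameron--Martin formula,
\[
\pk{X+\Sigma\lambda_\alpha\in A_\alpha}=\E{1_{A_\alpha}(X)e^{\lambda_\alpha^\top X-\lambda_\alpha^\top\Sigma\lambda_\alpha/2}}\ge e^c\,\pk{X\in A_\alpha}.
\]
The left-hand sides add up to at most $m$. \QED

\section{Main results}

We begin with the criterion for Gaussian vectors, then turn to the suprema \eqref{eq:Q}, and end with two applications.

For each $n$ let $X=(X_1,\ldots,X_n)$ be a centered Gaussian vector with unit variances and correlation matrix $\Sigma=(r_{ij})$, which may depend on $n$ in any way. Assume that $r_{ij}<1$ for $i\ne j$, that is, no coordinate is repeated. Take $Q_i=X_i$ and put
\[
u_n:=\E{M_n^{(1)}},\qquad R_n:=r_{J_1J_2}.
\]
Thus $R_n$ is the entry of the correlation matrix at the two highest sites.

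\begin{theo}\label{Thm:1}
Suppose that $u_n\to\infty$. The following are equivalent.
\begin{itemize}
\item[(i).] $\pk{R_n>q}\to0$ for every $q>0$.
\item[(ii).] The array has shifted Poisson extremes with scale $1/u_n$.
\item[(iii).] For every $k$, $\bigl(l\,u_n(M_n^{(l)}-M_n^{(l+1)})\bigr)_{l\le k}\tod(E_1,\ldots,E_k)$.
\end{itemize}
When they hold, $r_{J_lJ_m}\to0$ in probability for all fixed $l\ne m$. If all $r_{ij}\ge0$, they are also equivalent to each of the following.
\begin{itemize}
\item[(iv).] $u_n(M_n^{(1)}-M_n^{(2)})\tod E_1$.
\item[(v).] $\E{M_n^{(1)}(M_n^{(1)}-M_n^{(2)})}\to1$.
\end{itemize}
\end{theo}

\begin{remarks}
(a). Condition (i) holds whenever $\max_{i\ne j}(r_{ij})_+\to0$, and then $u_n\sim\sqrt{2\log n}$. Negative correlations are not restricted at all.

(b). The scale is part of the statement. If all correlations equal $\rho\in(0,1)$, the extremes are shifted Poisson with the smaller scale $(1-\rho)/u_n$.

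(c). For non-negative correlations the expectation in (v) never exceeds $1$; see \eqref{eq:stein} below. So the classical limit occurs exactly when the first spacing is, in this sense, as large as possible.
\end{remarks}

We now consider \eqref{eq:Q}. The set $T$ is countable, which is no restriction for separable processes, and $\sigma^2(t):=\Var(X_1(t))>0$ for $t\in T$. Fix a function $g\ge0$ on $T$ and assume that
\begin{equation}\label{eq:gi}
g_i\ge g\ \text{ for all }i,\qquad \#\{i\le n:g_i=g\}=n^{1-o(1)}.
\end{equation}
The laws of $X_1$ and $W$ are fixed. The $g_i$ and the dependence between the $X_i$ may change with $n$. For $b>0$ define
\[
\|f\|_b:=\sup_{t\in T}\frac{|f(t)|}{b+g(t)},\qquad
\kappa(b):=\inf_{t\in T}\frac{b+g(t)}{\sigma(t)},\qquad
\rho_{ij}:=\sup_{s,t\in T}\bigl|\Corr(X_i(s),X_j(t))\bigr|.
\]
Our assumptions are the following.
\begin{itemize}
\item[\bf A1.] $\|X_1\|_b\to0$ and $\|W\|_b\to0$ a.s. as $b\to\infty$.
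\item[\bf A2.] $\kappa$ is regularly varying at infinity with an index $\gamma>0$.
\item[\bf A3.] There is $\rho_*<1$ with $\rho_{ij}\le\rho_*$ for all $i\ne j$, and for each $\ve\in(0,1)$,
\[
\max_{i\le n}\#\{j\le n:\rho_{ij}>\ve\}=n^{o(1)}.
\]
\end{itemize}
Assumption A1 says that the trend dominates the noise; it makes the $Q_i$ finite. The function $\kappa$ is concave and tends to infinity, so for large $n$ we can define $b_n$ and $a_n$ by
\begin{equation}\label{eq:ab}
\kappa(b_n)=\sqrt{2\log n},\qquad a_n:=\frac{b_n}{2\gamma\log n}.
\end{equation}

\begin{theo}\label{Thm:2}
Under \eqref{eq:gi} and {\rm A1--A3}, the suprema \eqref{eq:Q} have shifted Poisson extremes with the scale $a_n$ in \eqref{eq:ab}.
\end{theo}

\begin{remarks}\label{Rem:2}
(a). If $X_1$, $W$ and $g$ are bounded, then A1 and A2 hold automatically, with $\gamma=1$ and $a_n\sim\sup_t\sigma(t)/\sqrt{2\log n}$. This covers the norms of a Gaussian sequence in any separable Banach space.

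(b). The second part of A3 holds if $\rho_{ij}\le\rho(|i-j|)$ with $\rho(m)\to0$. Since A3 does not refer to the order of the indices, it applies equally to random fields observed on arbitrary finite subsets of $\mathbb Z^d$.

(c). The scale $a_n$ depends neither on $W$ nor on the dependence between the $X_i$. In a fork-join network, discarding the $k$ longest queues reduces the largest backlog by an amount distributed approximately as $a_n\sum_{l\le k}E_l/l$, whatever the common input.
\end{remarks}

\begin{cor}\label{Cor:stat}
Each of the following sequences has shifted Poisson extremes with scale $(2\log n)^{-1/2}$:
\begin{itemize}
\item[(i).] any stationary standard Normal sequence whose correlations satisfy $r_m\to0$;
\item[(ii).] the sequence $Q_i=\max_{t\in[i-1,i]}\xi(t)$, where $\xi$ is any centered stationary Gaussian process with continuous paths, unit variance and correlation function $r(t)\to0$ as $t\to\infty$.
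\end{itemize}
\end{cor}

Mixing cannot be replaced by ergodicity here. Take $q_1=4$, $q_{l+1}=q_l^3$ and $r_m=\prod_l\cos(2\pi m/q_l)$. The spectral measure is the law of $2\pi\sum_l\pm q_l^{-1}$ with independent signs. It has no atoms, so the Gaussian sequence is ergodic. But $1-r_{q_j}=O(q_j^{-4})$, and for $n=2q_j$ every index in $\{1,\ldots,n\}$ has a partner at distance $q_j$. Along this subsequence, $M_n^{(1)}-M_n^{(2)}$ is therefore of order at most $n^{-2}\sqrt{\log n}$.

Our last application is the self-similar model of \cite{JP22}. Let $X_1$ and $W$ be continuous centered Gaussian processes on $[0,\infty)$, self-similar with indices $H,H_0\in(0,1)$ and with variances $t^{2H}$ and $\sigma_0^2t^{2H_0}$. Let $g_i(t)=c_it^\beta$ with $\beta>\max(H,H_0)$, where $c_i\ge c>0$ and $\#\{i\le n:c_i=c\}=n^{1-o(1)}$. Put
\begin{equation}\label{eq:ss}
A:=\sup_{t>0}\frac{t^H}{1+ct^\beta},\qquad \tau:=2\Bigl(1-\frac H\beta\Bigr),\qquad a_n:=\frac{(2A^2\log n)^{1/\tau}}{\tau\log n}.
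\end{equation}
Theorem 3.1 of \cite{JP22} assumes in addition that the $X_i$ are independent and satisfy a local stationarity condition, and that $c_i\equiv c$. It provides constants $d_n$ with the following properties, where $\mathcal N$ is a standard Normal variable independent of $(\Gamma_l)$. If $\beta\le2H-H_0$, then $a_n^{-1}(M_n^{(1)}-d_n)\tod\zeta\mathcal N-\log\Gamma_1$, with $\zeta=\sigma_0c\beta/H$ in the case of equality and $\zeta=0$ otherwise. If $\beta>2H-H_0$, then $e_n^{-1}(M_n^{(1)}-d_n)\tod\mathcal N$ for some $e_n$ with $a_n/e_n\to0$.

\begin{cor}\label{Cor:JP}
Under {\rm A3} the self-similar model has shifted Poisson extremes with the scale \eqref{eq:ss}, for all admissible $H,H_0,\beta$. Under the additional assumptions of \cite[Theorem 3.1]{JP22}, the following hold.
\begin{itemize}
\item[(i).] If $\beta\le2H-H_0$, then $\sum_{i\le n}\delta_{(Q_i-d_n)/a_n}$ converges to a Cox process with intensity $e^{\zeta\mathcal N-x}dx$.
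\item[(ii).] If $\beta>2H-H_0$, then $\bigl(e_n^{-1}(M_n^{(l)}-d_n)\bigr)_{l\ge1}\tod(\mathcal N,\mathcal N,\ldots)$. Moreover, $\mathbb P\{M_n^{(1)}\le x_n\}\to1$ whenever $n\pk{Q_1>x_n}$ is bounded.
\end{itemize}
\end{cor}

The last assertion is the value $0$ of the extremal index conjectured in \cite[Remarks 3.2(e)]{JP22}. As the proof shows, it needs only the common Normal limit of the order statistics.

\section{Further results and proofs}

Both theorems rest on one non-asymptotic estimate, which we present first.

\subsection{Resampling the largest values}

Let $T_1,\ldots,T_n$ be disjoint countable sets. On their union let $Y$ be a centered Gaussian process and $m$ a deterministic real function, and suppose that $Q_i:=\sup_{T_i}(Y+m)$ is a.s. finite for each $i$. Let $N_1,\ldots,N_n$ be standard Normal variables, jointly Gaussian with $Y$. Fix $k<n$ and let $I=\{J_1,\ldots,J_k\}$. For $x\in\R^I$ put
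\[
Q_i(x):=\sup_{t\in T_i}\Bigl(Y(t)+m(t)+\sum_{j\in I}x_j\Cov(Y(t),N_j)\Bigr),\qquad Q_*(x):=\max_{i\notin I}Q_i(x).
\]
Here and below, a covariance with a random index means the deterministic covariance function evaluated at that index. On $\R^I$ we use the maximum norm $|\cdot|$, and $B(x,r)$ is the closed ball for this norm.

\begin{prop}\label{Prop:res}
Let $0<\ve\le1/(22k)$, and let $u,r>0$ satisfy $1/(\ve u)\le r\le\ve u$. Let $\mathcal G$ be the event that
\begin{itemize}
\item[(G1)] $|\Cov(N_i,N_j)|\le\ve$ for distinct $i,j\in I$;
\item[(G2)] $|N_i-u|\le\ve u$ for $i\in I$;
\item[(G3)] $M_n^{(1)}-M_n^{(k+1)}\le r$;
\item[(G4)] the functions $Q_*(x)$ and $Q_i(x)-x_i$, $i\in I$, are finite and $\ve$-Lipschitz on $B(0,7r)$.
\end{itemize}
Then there is a random variable $S$ such that, with $E_1,\ldots,E_k$ independent of $(I,S)$,
\[
\TV\Bigl(\bigl(I,S,(u(Q_i-S))_{i\in I}\bigr),\ \bigl(I,S,(E_1,\ldots,E_k)\bigr)\Bigr)\le\pk{\mathcal G^c}+\delta_k(\ve).
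\]
Here $\delta_k(\ve)$ depends only on $k$ and $\ve$, and tends to $0$ as $\ve\to0$.
\end{prop}

{\bf Proof:} In Steps 1--3, $I$ denotes a \emph{deterministic} set of $k$ indices that satisfies (G1).

\emph{Step 1: regression.} The covariance matrix $G$ of $N_I=(N_i)_{i\in I}$ is invertible, and $|Gx|\le2|x|$. Put
\[
s:=G^{-1}N_I,\qquad \widetilde Y(t):=Y(t)-\sum_{j\in I}s_j\Cov(Y(t),N_j).
\]
The process $\widetilde Y$ is uncorrelated with $N_I$, hence independent of $s$. The vector $s$ has density proportional to $\exp(-s^\top Gs/2)$. Condition on $\widetilde Y$. Then $Q_i=f_i(s)$ and $\max_{i\notin I}Q_i=f_*(s)$ for deterministic convex functions $f_i,f_*$, and the perturbed suprema are $Q_i(x)=f_i(s+x)$ and $Q_*(x)=f_*(s+x)$. Let
\[
F:=(f_i-f_*)_{i\in I},\qquad\Theta(x):=x-F(x).
\]
If $F(s)\in(0,\infty)^I$, then $I$ is the set of the $k$ highest indices.

\emph{Step 2: corners.} Call $p\in\R^I$ a \emph{corner} if
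\begin{itemize}
\item $f_*(x)$ and $f_i(x)-x_i$, $i\in I$, are finite and $\ve$-Lipschitz on $B(p,5r)$;
\item $F(p)=0$ and $|Gp-u\mathbf 1|\le5\ve u$, where $\mathbf 1=(1,\ldots,1)$.
\end{itemize}
On $B(p,5r)$ the map $\Theta$ is $2\ve$-Lipschitz and fixes $p$. So $F$ is bi-Lipschitz there, and distinct corners are more than $5r$ apart. The countably many sets
\[
D_p:=\{x\in B(p,2r):F(x)\in(0,\infty)^I\}
\]
are therefore disjoint. Let $\mathcal H_I$ be the event that $s\in D_p$ for some corner $p$, and on this event put $S:=f_*(p)$. The corner is the limit of the iterates of $\Theta$ started at $s$, so $\mathcal H_I$ and $S$ are measurable.

Suppose that $\mathcal G$ occurs and that $\{J_1,\ldots,J_k\}=I$. By (G4), $\Theta$ is $2\ve$-Lipschitz on $B(s,7r)$, and by (G3), $|\Theta(s)-s|\le r$. Thus $\Theta$ maps $B(s,2r)$ into itself and has a fixed point $p$ there. By (G2),
\[
|Gp-u\mathbf1|\le|N_I-u\mathbf 1|+4r\le5\ve u,
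\]
so $p$ is a corner. Moreover $F(s)\in[0,\infty)^I$. As $F$ is bi-Lipschitz near each corner, $F(s)$ lies on the boundary of this orthant with probability zero. Hence $\mathcal H_I$ occurs, up to a null set.

\emph{Step 3: the law near a corner.} Condition in addition on $s\in D_p$, and put $y=u(s-p)$. On $B(p,2r)$ we have $|Gx-u\mathbf1|\le9\ve u$. So $y$ has density $\mathcal Z^{-1}e^{-V(y)}$ on $D:=u(D_p-p)$, where $\mathcal Z=\int_De^{-V}$ and
\[
\Bigl|V(y)-\sum_iy_i\Bigr|\le9k\ve|y|.
\]
Since $|uF(p+y/u)-y|\le2\ve|y|$ and $ru\ge1/\ve$,
\[
D^-:=\bigl\{|y|\le2/\ve,\ \min_iy_i>2\ve|y|\bigr\}\ \subset\ D\ \subset\ D^+:=\bigl\{\min_iy_i>-2\ve|y|\bigr\}.
\]
The vector $(u(Q_i-S))_{i\in I}$ equals $\Psi(y):=\bigl(u(f_i(p+y/u)-f_i(p))\bigr)_{i\in I}$. We have $\Psi(0)=0$, and $\Psi(y)-y$ is $\ve$-Lipschitz. So $\Psi$ is bi-Lipschitz, it maps $D^-$ into $(0,\infty)^I$, and the modulus of its Jacobian determinant is at least $(1-\ve)^k$ almost everywhere. Let $h$ be the density of $\Psi(y)$. The change of variables $z=\Psi(y)$ gives
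\begin{align*}
\int_{(0,\infty)^I}\min\bigl(h(z),e^{-\sum_iz_i}\bigr)dz
&\ge\int_{D^-}\min\Bigl(\mathcal Z^{-1}e^{-V(y)},\,(1-\ve)^ke^{-\sum_i\Psi_i(y)}\Bigr)dy\\
&\ge\min\bigl(1/\mathcal Z^+,(1-\ve)^k\bigr)\,\mathcal Z^-=:1-\delta_k(\ve),
\end{align*}
where $\mathcal Z^\pm:=\int_{D^\pm}\exp(-\sum_iy_i\pm9k\ve|y|)\,dy$. On $D^+$ we have $\sum_iy_i\ge(1-2k\ve)|y|$, so both integrands are at most $e^{-|y|/2}$. By dominated convergence, $\mathcal Z^\pm\to1$ as $\ve\to0$. Thus the conditional law of $(u(Q_i-S))_{i\in I}$ is within $\delta_k(\ve)$ of the law of $(E_1,\ldots,E_k)$, and $\delta_k(\ve)\to0$.

\emph{Step 4: summation.} The events $\mathcal H_I$ are disjoint, because on $\mathcal H_I$ the set of the $k$ highest indices is $I$. By Step 2 their union contains $\mathcal G$ up to a null set. Put $S=0$ outside this union. On $\mathcal H_I$ the variable $S$ is a function of $(I,\widetilde Y,p)$, so the claim follows by averaging the bound of Step 3. \QED

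\subsection{Proof of Theorem \ref{Thm:1}}

Write $u=u_n$ and $M=M_n^{(1)}$. Since $\Var(M)\le1$, we have $M/u\to1$ in probability. For $z\in\R^n$ we call
\[
D_j(z):=u\bigl(\max_iz_i-z_j\bigr)
\]
the \emph{depth} of the site $j$, and we abbreviate $D_j=D_j(X)$. Let $\mathbf e_j$ be the $j$th unit vector. Adding $(x/u)\Sigma\mathbf e_b$ to $z$, with $x>0$, changes each coordinate by at most $x/u$ and each depth by at most $2x$.

\subsubsection{Proof that {\rm(i)} implies {\rm(ii)}} We need two lemmas. The first holds for any correlations.

\begin{lem}\label{Lem:tight}
For all $k$ and $x>0$, $\limsup_n\pk{D_{J_{k+1}}>2x}\le ke^{-x/2}$.
\end{lem}

{\bf Proof:} Let $A_i$ be the set of $z$ such that $z_i=\max_jz_j\ge u/2$ and at most $k$ sites have depth at most $2x$. Take $\lambda_i=(x/u)\mathbf e_i$. If $z+\Sigma\lambda_i\in A_i$, then at most $k$ indices $j$ satisfy $z_j\ge z_i$. For a given $z$ this is possible for at most $k$ indices $i$. Apply Lemma \ref{Lem:count} with $m=k$ and $c=x/2-x^2/(2u^2)$. \QED

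\begin{lem}\label{Lem:orth}
Assume {\rm(i)}. For all $L>0$ and $q\in(0,1)$, w.h.p. any two distinct sites $a,b$ of depth at most $L$ satisfy $|r_{ab}|<q$.
\end{lem}

{\bf Proof:} \emph{Positive correlations.} Let $X'$ be an independent copy of $X$. The vector $X+X'/u$ has the law of $\sqrt{1+u^{-2}}\,X$, and its coordinates are ordered like the numbers $X'_j-D_j$. Hence $w(X):=\E{\max_j(X_j'-D_j)\mid X}$ is non-negative, and
\[
\E{w(X)}=u^2\bigl(\sqrt{1+u^{-2}}-1\bigr)\le\tfrac12.
\]
Fix $K>0$. Let $\mathcal E$ be the event that $w(X)\le K$ and that some distinct sites $a,b$ of depth at most $L$ have $r_{ab}\ge q$. Condition on $X$, assume that $\mathcal E$ occurs, and choose such a pair. Write
\[
N:=\frac{X_a'+X_b'}{\sqrt{2+2r_{ab}}},\qquad X_j'=c_jN+Z_j,\qquad c_j:=\Cov(X_j',N).
\]
The vector $Z$ is independent of $N$, and $c_a=c_b\ge\sqrt{(1+q)/2}$. By Jensen's inequality, $\max_j(Z_j-D_j)$ has conditional mean at most $K$. By Chebyshev's inequality, the bounds
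\[
\max_j(Z_j-D_j)\le K+3,\qquad Z_a\ge-3,\qquad Z_b\ge-3
\]
hold together with conditional probability at least $1/2$. Suppose that they hold and that $N\ge x>0$. Each of the two highest sites $j$ of $X+X'/u$ is at least as high as the lower of $a$ and $b$. Therefore $c_jN+K+3\ge c_aN-L-3$, and
\[
c_j\ge\sqrt{(1+q)/2}-(K+L+6)/x\ge\sqrt{(1+q/2)/2}
\]
if $x=x(K,L,q)$ is large enough. Two variables that have correlation at least $c\ge0$ with $N$ have mutual correlation at least $2c^2-1$. So the two highest sites of $X+X'/u$ have correlation at least $q/2$. This shows that
\[
\pk{R_n\ge q/2}\ge\tfrac12\,\pk{N\ge x}\pk{\mathcal E},
\]
and $\pk{\mathcal E}\to0$ by (i). Since $\pk{w(X)>K}\le1/(2K)$ and $K$ is arbitrary, w.h.p. all the pairs in question have $r_{ab}<q$.

\emph{Negative correlations.} Fix $x\ge2L/q$. Let $A_b$ be the set of $z$ such that
\begin{itemize}
\item $z_b\ge u/2$, $D_b(z)\le L$, and some site $a$ has $D_a(z)\le L$ and $r_{ab}\le-q$;
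\item any two distinct sites of depth at most $L+4x$ have correlation at most $q^2/8$.
\end{itemize}
Take $\lambda_b=(x/u)\mathbf e_b$. Fix $z$, let $j$ be a highest site of $z$, and let $\mathcal B$ be the set of $b$ with $z^b:=z+\Sigma\lambda_b\in A_b$. For $b\in\mathcal B$, with $a$ as above,
\[
-L\le u(z^b_a-z^b_j)=u(z_a-z_j)+x(r_{ab}-r_{jb})\le-x(q+r_{jb}),
\]
so $r_{jb}\le-q/2$. If $b'\in\mathcal B$ is another site, its depth is at most $L+2x$ in $z$ and at most $L+4x$ in $z^b$. Hence $r_{bb'}\le q^2/8$. With $m=\#\mathcal B$ we get
\[
\frac{m^2q^2}4\le\Cov\Bigl(X_j,\sum_{b\in\mathcal B}X_b\Bigr)^2\le\Var\Bigl(\sum_{b\in\mathcal B}X_b\Bigr)\le m+\frac{m^2q^2}8,
\]
that is, $m\le8/q^2$. Lemma \ref{Lem:count} gives $\limsup_n\pk{X\in\bigcup_bA_b}\le8q^{-2}e^{-x/2}$. By the first part of the proof, $X$ satisfies the second condition in the definition of $A_b$ w.h.p. Also, w.h.p. $X_b\ge u/2$ at all sites of depth at most $L$. So the probability that some pair of depth at most $L$ has $r_{ab}\le-q$ has upper limit at most $8q^{-2}e^{-x/2}$. Let $x\to\infty$. \QED

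The two lemmas show that $r_{J_lJ_m}\to0$ in probability for $l\ne m$. Now fix $k$ and $\ve\le1/(22k)$. By Lemma \ref{Lem:tight} there is $L\ge1/\ve$ with $\limsup_n\pk{D_{J_{k+1}}>L}\le\ve$. Apply Proposition \ref{Prop:res} with $T_i=\{i\}$, $Y(i)=N_i=X_i$, $m=0$ and $r=L/u$. By Lemma \ref{Lem:orth}, w.h.p. $|r_{ab}|\le\ve/k$ for all distinct sites of depth at most $15kL$.

Suppose that this holds, that $D_{J_{k+1}}\le L$, and that $|M-u|\le\ve u/2$. Then (G1)--(G3) hold for large $n$. A perturbation $x\in B(0,7r)$ moves each coordinate by at most $7kL/u$. So the maximum defining $Q_*(x)$ is attained among the sites of depth at most $15kL$, and (G4) follows. Thus $\limsup_n\pk{\mathcal G^c}\le\ve$. Since $\ve$ is arbitrary, Lemma \ref{Lem:exp} gives (ii).

By Proposition \ref{Prop:cons}, (ii) implies (iii).

\subsubsection{Proof that {\rm(iii)} implies {\rm(i)}} Let $\Delta=M_n^{(1)}-M_n^{(2)}$. Let $\varphi$ be continuously differentiable on $[0,\infty)$, with bounded derivative and $\varphi(0)=0$. The function $\psi_i(X)=\varphi\bigl((X_i-\max_{j\ne i}X_j)_+\bigr)$ is Lipschitz, and there are a.s. no ties. Gaussian integration by parts gives $\E{X_i\psi_i(X)}=\sum_jr_{ij}\E{\partial_j\psi_i(X)}$. Summing over $i$, we obtain
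\begin{equation}\label{eq:stein}
\E{M\varphi(\Delta)}=\E{\varphi'(\Delta)(1-R_n)}.
\end{equation}
Take $\varphi(x)=1-e^{-ux}$ and divide by $u$. If $u\Delta\tod E_1$, then both $\E{(M/u)(1-e^{-u\Delta})}$ and $\E{e^{-u\Delta}}$ tend to $1/2$. Hence
\begin{equation}\label{eq:R0}
\E{e^{-u\Delta}R_n}\to0.
\end{equation}
Since $u\Delta$ is tight, (i) follows from \eqref{eq:R0} and the next lemma, which excludes a cancellation between positive and negative values of $R_n$.

\begin{lem}\label{Lem:pos}
Under {\rm(iii)}, $\pk{R_n\le-q}\to0$ for every $q\in(0,1)$.
\end{lem}

{\bf Proof:} The variables $l\log(\Gamma_{l+1}/\Gamma_l)$ are independent unit exponentials. So (iii) says that $(D_{J_l})_{l\le K}\tod(\log(\Gamma_l/\Gamma_1))_{l\le K}$ for every $K$. Fix $\delta>0$. Choose $L$ with $e^{-L}<\delta$. By the law of large numbers, choose $C>1$ such that $\pk{l<C\Gamma_l/\Gamma_1\text{ for all }l}>1-\delta$. Let $x>0$ and $\Lambda:=L+2(1-q)x$. Taking $K>Ce^{\Lambda+2}$, we see that for large $n$ the vector $z=X$ satisfies
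\begin{equation}\label{eq:few}
\#\{j:D_j(z)\le d\}\le Ce^d\qquad\text{for all }0\le d\le\Lambda+2
\end{equation}
with probability at least $1-\delta$.

For each ordered pair $\alpha=(a,b)$ with $r_{ab}\le-q$, let $A_\alpha$ be the set of $z$ that satisfy \eqref{eq:few} and
\[
D_a(z)=0,\qquad D_b(z)\le L,\qquad z_b\ge(1-q/2)u.
\]
Take $\lambda_\alpha=(x/u)(\mathbf e_a+\mathbf e_b)$. In Lemma \ref{Lem:count} we may then use $c=(2-q)x-x^2/u^2$.

To bound the multiplicity, fix $z$. Let $\mathcal A$ be the set of $\alpha$ with $z^\alpha:=z+\Sigma\lambda_\alpha\in A_\alpha$, and suppose that it is not empty. For $\alpha=(a,b)$ and $\alpha'=(a',b')$ in $\mathcal A$,
\begin{align*}
D_{a'}(z^\alpha)+D_{b'}(z^\alpha)
&\le L+u\bigl(z^\alpha_a+z^\alpha_b-z^\alpha_{a'}-z^\alpha_{b'}\bigr)\\
&=L+u(z_a+z_b)-u(z_{a'}+z_{b'})\\
&\qquad+x\,\Var(X_a+X_b)-x\,\Cov(X_a+X_b,X_{a'}+X_{b'}).
\end{align*}
Average this over $\alpha,\alpha'\in\mathcal A$. The terms containing $z$ cancel, and the variance is at most $2(1-q)$. The average of the covariances is a variance, hence non-negative. So the average is at most $\Lambda$, and there is an $\alpha$ for which the average over $\alpha'$ is at most $\Lambda$.

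Depths are non-negative. By Markov's inequality, at least $\#\mathcal A/(\Lambda+1)$ pairs $\alpha'$ therefore satisfy $D_{a'}(z^\alpha)+D_{b'}(z^\alpha)<\Lambda+1$. Group these pairs by the integer part $l$ of $D_{a'}(z^\alpha)$. There are at most $\Lambda+2$ groups. By \eqref{eq:few} for $z^\alpha$, each has at most $Ce^{l+1}\cdot Ce^{\Lambda+1-l}$ members. Thus
\[
\#\mathcal A\le C^2(\Lambda+2)^2e^{\Lambda+2}.
\]
Since $\Lambda-(2-q)x=L-qx$, Lemma \ref{Lem:count} yields
\[
\limsup_n\pk{R_n\le-q}\le2\delta+C^2(\Lambda+2)^2e^{L+2-qx}.
\]
The constants $C$ and $L$ do not depend on $x$. Let $x\to\infty$ and then $\delta\to0$. \QED

\subsubsection{Proof for {\rm(iv)} and {\rm(v)}} Now $R_n\ge0$. Clearly (iii) implies (iv). Condition (iv) gives \eqref{eq:R0} and hence (i). Finally, \eqref{eq:stein} with $\varphi(x)=x$ reads $\E{M\Delta}=1-\E{R_n}$, so (v) is equivalent to (i). \QED

\subsection{Proof of Theorem \ref{Thm:2}}

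Write $u=\sqrt{2\log n}$, $b=b_n$ and $\sigma_n=b/(\gamma u)$, so that $a_n=\sigma_n/u$. Put
\[
U_i(t):=\frac{uX_i(t)}{b+g(t)},\qquad\omega(t):=\frac{u\sigma(t)}{b+g(t)}.
\]
Then $U_i(t)$ has standard deviation $\omega(t)$, and $\sup_t\omega(t)=1$. For $b\ge1$ we have $\|X_1\|_b\le\|X_1\|_1\le b\|X_1\|_b$. So $\|X_1\|_1$ is a.s. finite by A1, hence integrable, and dominated convergence gives
\begin{equation}\label{eq:mu}
\mu_n:=\E{\sup_t|U_1(t)|}=u\,\E{\|X_1\|_b}=o(u).
\end{equation}
We first show that all relevant times have almost the same variance, and then locate the order statistics to first order.

\begin{lem}\label{Lem:var}
For each $\ve>0$ there is $\ve'>0$ such that, for large $n$, every $t$ with $\omega(t)\ge1-\ve'$ satisfies $|\sigma(t)/\sigma_n-1|\le\ve$ and $b+g(t)\le2b/\gamma$.
\end{lem}

{\bf Proof:} For fixed $\lambda>0$, A2 and the definition of $\kappa$ give
\[
\lambda^\gamma+o(1)=\frac{\kappa(\lambda b)}u\le\frac{\lambda b+g(t)}{u\sigma(t)}=\frac1{\omega(t)}+(\lambda-1)\gamma\frac{\sigma_n}{\sigma(t)}.
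\]
Taking $\lambda=1\pm\sqrt{\ve'}$, we get $\sigma_n/\sigma(t)=1+O(\sqrt{\ve'})+o(1)$, uniformly over the $t$ in question. It remains to note that $b+g(t)=b\sigma(t)/(\gamma\sigma_n\omega(t))$. \QED

\begin{lem}\label{Lem:first}
For every $k$, $M_n^{(k)}/b\to1$ in probability.
\end{lem}

{\bf Proof:} Let $\lambda>1$. If $Q_i>\lambda b$, then $\|X_i\|_{\lambda b}>1-\|W\|_{\lambda b}$. By A1, A2 and the Borell--TIS inequality, for fixed $\ve\in(0,1)$,
\[
\pk{\|X_i\|_{\lambda b}>1-\ve}\le n^{-(1-\ve)^2\lambda^{2\gamma}+o(1)}.
\]
For small $\ve$ this is $o(1/n)$. Hence $M_n^{(1)}\le\lambda b$ w.h.p.

For the lower bound, choose $t_n$ with $\omega(t_n)\to1$. By \eqref{eq:gi} and A3, a greedy selection gives $n^{1-o(1)}$ indices with $g_i=g$ and pairwise $\rho_{ij}\le\ve$. Split them into $k$ groups of almost equal size. By the Sudakov--Fernique inequality and the variance bound, w.h.p. each group contains an index with $X_i(t_n)\ge(1-\ve)u\sigma(t_n)$. For such an index, w.h.p.,
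\[
Q_i\ge b-\bigl(1-(1-\ve)\omega(t_n)+\|W\|_b\bigr)(b+g(t_n))\ge b(1-3\ve/\gamma),
\]
by Lemma \ref{Lem:var}. \QED

Proposition \ref{Prop:res} needs a direction $N_i$ for each process, fixed in advance and aligned with the time at which the supremum is attained. That time is random and need not concentrate. We find the direction by revealing half of the noise. The theorem concerns only the law of the $Q_i$, so we may assume that
\[
X_i=(X_i'+X_i'')/\sqrt2,
\]
where $X'=(X_i')_{i\le n}$ and $X''=(X_i'')_{i\le n}$ are independent copies of the whole family, independent of $W$. Define $U_i'$ and $U_i''$ in the same way as $U_i$. Let $\tau_i$ be the first $t$, in a fixed enumeration of $T$, with $U_i'(t)\ge\sup U_i'-1$. Put
\[
N_i:=X_i''(\tau_i)/\sigma(\tau_i).
\]
Given $X'$, these are standard Normal variables, jointly Gaussian with $X''$. Call a pair $(i,t)$ \emph{$\eta$-high} if $U_i(t)\ge(1-\eta)u$. Part (a) of the next lemma uses the familiar fact that a large Gaussian sample stays close to a multiple of the Cameron--Martin ball; compare \cite{Goo88}.

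\begin{lem}\label{Lem:high}
Let $\ve\in(0,1)$. For every sufficiently small $\eta>0$, the following hold w.h.p.
\begin{itemize}
\item[(a)] Every $\eta$-high pair $(i,t)$ with $i\le n$ satisfies
\[
\omega(t)\ge1-\ve,\qquad\Corr(X_1(t),X_1(\tau_i))\ge1-\ve,\qquad|N_i-u/\sqrt2|\le\ve u.
\]
\item[(b)] If $(i,s)$ and $(j,t)$ are $\eta$-high, with $i,j\le n$ distinct, then $\rho_{ij}\le\ve$.
\end{itemize}
\end{lem}

{\bf Proof:} (a). Let $v_t$ denote $U_1(t)$ as an element of $L^2$, so that $\|v_t\|=\omega(t)\le1$. By \eqref{eq:mu} and Sudakov's minoration, there are a set $T_0\subset T$ with $n^{o(1)}$ points and a map $\pi:T\to T_0$ with $\|v_t-v_{\pi(t)}\|\le\eta$. By the Borell--TIS inequality,
\[
\pk{\sup_t|U_i'(t)-U_i'(\pi(t))|>2\eta u}\le\exp\Bigl(-\frac{(2\eta u-2\mu_n)^2}{2\eta^2}\Bigr)=n^{-4+o(1)},
\]
and the same holds for $U_i''$.

For each $i$ and $s_1,s_2\in T_0$ there are independent standard Gaussian vectors $Z',Z''$ in the span of $v_{s_1},v_{s_2}$ such that $U_i'(s_l)=\langle Z',v_{s_l}\rangle$ and $U_i''(s_l)=\langle Z'',v_{s_l}\rangle$ for $l=1,2$. The variable $\|Z'\|^2+\|Z''\|^2$ is chi-square with at most four degrees of freedom. It exceeds $(1+\eta)^2u^2$ with probability at most $n^{-(1+\eta)^2+o(1)}$. By a union bound over $i,s_1,s_2$, w.h.p. none of these exceptional events occurs.

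Assume this, and let $(i,t)$ be $\eta$-high. Take $s_1=\pi(t)$ and $s_2=\pi(\tau_i)$, and put $(z',z'')=(Z',Z'')/((1+\eta)u)$. This vector lies in the unit ball of $L^2\oplus L^2$, and
\begin{equation}\label{eq:lin}
|U_i'(s)/u-\langle z',v_s\rangle|\le4\eta,\qquad|U_i''(s)/u-\langle z'',v_s\rangle|\le4\eta,\qquad s\in\{t,\tau_i\}.
\end{equation}
Since $U_i=(U_i'+U_i'')/\sqrt2$, the inner product of $(z',z'')$ with $(v_t,v_t)/\sqrt2$ is at least $1-7\eta$. Both vectors lie in the unit ball. Hence $\omega(t)\ge1-7\eta$, and both $z'$ and $z''$ are within $\sqrt{14\eta}$ of $v_t/\sqrt2$.

By the choice of $\tau_i$ and \eqref{eq:lin}, $\langle z',v_{\tau_i}\rangle\ge\langle z',v_t\rangle-9\eta$ for large $n$. It follows that $\langle v_t,v_{\tau_i}\rangle=1-O(\sqrt\eta)$, with a universal constant. So $\omega(\tau_i)$ and the correlation in (a) are both $1-O(\sqrt\eta)$. Using \eqref{eq:lin} once more, we get
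\[
N_i=U_i''(\tau_i)/\omega(\tau_i)=u\bigl(1/\sqrt2+O(\sqrt\eta)\bigr).
\]

(b). For $i\ne j$ the process $U_i(s)+U_j(t)$ has variances at most $2+2\rho_*$ and expected supremum at most $2\mu_n$. It reaches $2(1-\eta)u$ with probability at most $n^{-2(1-\eta)^2/(1+\rho_*)+o(1)}$. By A3 only $n^{1+o(1)}$ pairs have $\rho_{ij}>\ve$. A union bound finishes the proof once $2(1-\eta)^2>1+\rho_*$. \QED

We can now prove the theorem. Fix $k$ and $\ve\le1/(22k)$. Conditionally on $(X',W)$, we apply Proposition \ref{Prop:res} with $T_i=\{i\}\times T$, the variables $N_i$ above, and
\[
Y(i,t)=\frac{X_i''(t)}{\sigma_n},\qquad m(i,t)=\frac{X_i'(t)+\sqrt2\,(W(t)-g_i(t))}{\sigma_n}.
\]
The suprema in the proposition are then $\sqrt2\,Q_i/\sigma_n$. For its parameter $u$ we use $u/\sqrt2$, so its conclusion concerns the variables $Q_i/a_n$. Let $c_j(i,t)$ be the conditional covariance of $Y(i,t)$ and $N_j$. It equals $\sigma(t)/\sigma_n$ times $\Corr(X_i(t),X_j(\tau_j))$.

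By Lemmas \ref{Lem:var} and \ref{Lem:high}, applied with a smaller $\ve$, there is $\eta\in(0,1)$ such that w.h.p. the following holds for all $\eta$-high pairs $(i,t)$ and $(j,s)$:
\begin{equation}\label{eq:good}
\begin{gathered}
|c_j(i,t)-1_{\{i=j\}}|\le\ve/k,\qquad b+g(t)\le2b/\gamma,\\
|N_i-u/\sqrt2|\le\ve u/\sqrt2,\qquad\rho_{ij}\le\ve\ \text{ if }i\ne j.
\end{gathered}
\end{equation}
Put $\delta=\min(\ve/2,\gamma\eta/(112k))$ and $r=\delta u$. For large $n$ this $r$ is admissible. By A1 and Lemma \ref{Lem:first}, w.h.p. we also have
\begin{equation}\label{eq:good2}
\|W\|_b\le\eta/4,\qquad M_n^{(k+1)}\ge(1-\eta/8)b,\qquad M_n^{(1)}-M_n^{(k+1)}\le\frac{\delta b}{\sqrt2\,\gamma}.
\end{equation}
We claim that \eqref{eq:good} and \eqref{eq:good2} imply $\mathcal G$. The last inequality in \eqref{eq:good2} is (G3).

In the original units, a perturbation $x\in B(0,7r)$ changes the value $X_i(t)+W(t)-g_i(t)$ by at most
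\[
7kr\sigma(t)\le7k\delta\,(b+g(t))\le\frac{\gamma\eta}{16}(b+g(t)).
\]
Note that $\gamma\le1$, because $\kappa$ is concave. So at a pair that is not $\eta$-high, the perturbed value is at most
\[
\bigl(1-\eta+\tfrac\eta4+\tfrac\eta{16}\bigr)(b+g(t))-g(t)\le(1-\eta/2)b.
\]
Taking $x=0$, we see that $Q_i$ for $i\in I$, and $M_n^{(k+1)}=\max_{i\notin I}Q_i$, are suprema over $\eta$-high pairs. In particular every $i\in I$ belongs to such a pair, so (G1) and (G2) follow from \eqref{eq:good}.

At an $\eta$-high pair the perturbation is at most $\eta b/8$. These $k+1$ suprema therefore remain finite and at least $(1-\eta/4)b$ throughout $B(0,7r)$. On the whole ball they are thus suprema over the same sets of $\eta$-high pairs. The first inequality in \eqref{eq:good} now gives (G4).

Hence $\pk{\mathcal G^c}\to0$. The exponential variables in Proposition \ref{Prop:res} have the same law for every value of $(X',W)$, so we may average its conclusion over $(X',W)$. This gives the hypothesis of Lemma \ref{Lem:exp}, with the bound $\delta_k(\ve)+o(1)$ and $\ve$ arbitrary. \QED

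\subsection{Proof of Corollary \ref{Cor:stat}}

If a stationary correlation function has modulus $1$ at a non-zero lag, then it has modulus $1$ at all multiples of that lag. So $\sup_{m\ge1}|r_m|<1$ in case (i), and $\sup_{t\ge\delta}|r(t)|<1$ for every $\delta>0$ in case (ii). Case (i) is now Theorem \ref{Thm:2} with $T$ a single point and $W=g_i=0$.

In case (ii), adjacent intervals touch and A3 fails. Fix $k$ and $\delta=1/m$ with an integer $m\ge2$, and put $Q_i^\delta=\max_{[i-1,i-\delta]}\xi$. Theorem \ref{Thm:2} applies to $(Q_i^\delta)$ and gives the scale $1/u$, where $u=\sqrt{2\log n}$. Let $\mathcal B$ be the event that $Q_i>Q_i^\delta$ for one of the $k$ highest indices of $Q_1,\ldots,Q_n$. Outside $\mathcal B$ the two sequences have the same $k$ highest indices and values. It is therefore enough to prove that
\begin{equation}\label{eq:B}
\limsup_n\pk{\mathcal B}\le2(k+2)\delta.
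\end{equation}

For $j=0,\ldots,m-1$ let $\mathcal B_j$ be the event $\mathcal B$ for the process $\xi(j\delta+\cdot)$. By stationarity these events have the same probability. Call $t\in[0,n+1]$ \emph{high} if $\xi(t)\ge(1-\eta)u$. Apply the Borell--TIS inequality to $\xi(s)+\xi(t)$ over $s\in[i,i+1]$ and $\delta\le t-s\le3$, and sum over $i$. For small $\eta$ this shows that w.h.p. any two high points are at distance less than $\delta$ or more than $3$. The high points then split into clusters of diameter less than $\delta$, which are more than $3$ apart. The maxima of $\xi$ over different clusters are a.s. distinct. Indeed, a continuous Gaussian process with non-degenerate increments a.s. attains its maximum over a given compact set at only one point \cite[Lemma 2.6]{KP90}, and we apply this to unions of two rational intervals. By Lemma \ref{Lem:first}, w.h.p. the $k$ largest interval maxima of each shifted process exceed $(1-\eta)u$.

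Assume all this, and suppose that $\mathcal B_j$ occurs. Then one of the $k$ largest interval maxima of the $j$th shifted process is attained at a high point of $(j\delta-\delta,j\delta]+\mathbb Z$. Consider the cluster of that point. At most $k-1$ clusters inside $[1,n]$ have a larger maximum, because each of them produces a larger maximum in a different interval. At most two clusters are not inside $[1,n]$. So this cluster is among the $k+2$ highest. A cluster meets $(j\delta-\delta,j\delta]+\mathbb Z$ for at most two values of $j$. Hence $\sum_j1_{\mathcal B_j}\le2(k+2)$ w.h.p., and taking expectations gives \eqref{eq:B}. \QED

\subsection{Proof of Corollary \ref{Cor:JP}}

Let $T$ be the set of positive rationals and $g(t)=ct^\beta$. By self-similarity,
\[
\sum_{m\ge0}2^{-m\beta}\,\E{\sup_{t\le2^m}|X_1(t)|}=\E{\sup_{t\le1}|X_1(t)|}\sum_{m\ge0}2^{m(H-\beta)}<\infty.
\]
So $X_1(t)/t^\beta\to0$ a.s. as $t\to\infty$, and likewise for $W$. Together with continuity this gives A1. By scaling, $\kappa(b)=b^{1-H/\beta}/A$. Thus A2 holds with $\gamma=\tau/2$, and \eqref{eq:ab} becomes \eqref{eq:ss}. Theorem \ref{Thm:2} gives the first claim.

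The limits in (i) and (ii) follow from Proposition \ref{Prop:cons}(ii), with $\theta=1$ and $\theta=0$ respectively. Finally, let $n\pk{Q_1>x_n}\le C$ in case (ii). By Markov's inequality, $\mathbb P\{M_n^{(k)}>x_n\}\le C/k$. The normalised variables $M_n^{(1)}$ and $M_n^{(k)}$ have the same continuous limit law, so the difference of their distribution functions tends to zero uniformly. Hence $\limsup_n\mathbb P\{M_n^{(1)}>x_n\}\le C/k$ for every $k$. \QED

\section*{Appendix}

Here we prove the two statements of Section \ref{Sec:P}.

\medskip

{\bf Proof of Proposition \ref{Prop:cons}:} (i). The ratios $\Gamma_l/\Gamma_{k+1}$, $l\le k$, are the order statistics of $k$ independent uniform variables. By R\'enyi's representation \cite{Ren53}, the variables $l\log(\Gamma_{l+1}/\Gamma_l)$, $l\le k$, are therefore independent unit exponentials. Now apply Definition \ref{De:P} with $k+1$ in place of $k$.

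(ii). Take the same $S_n$ for all $k$, and put $S_n^*=(S_n-d_n)/e_n$. By assumption, $S_n^*-\theta\log\Gamma_k$ converges in distribution. The characteristic function of $-\theta\log\Gamma_k$ is $\Gamma(k-\mathrm i\theta t)/\Gamma(k)$, where $\Gamma(\cdot)$ is Euler's function, and it has no zeros. By independence and L\'evy's continuity theorem, $S_n^*$ converges in distribution to some $S$, whose law is determined as claimed. The joint convergence follows from Definition \ref{De:P}.

If $\theta>0$, the limiting points tend to $-\infty$, so their joint convergence implies the convergence of the point processes. Given $S$, they form a Poisson process with mean measure $e^{(S-x)/\theta}$ on $(x,\infty)$. \QED

{\bf Proof of Lemma \ref{Lem:exp}:} Fix $k$ and use the hypothesis with some $K\ge k$ in its place. The vector $(J_l,M_n^{(l)})_{l\le k}$ is obtained from $(I,S,(a_n^{-1}(Q_i-S))_{i\in I})$ by sorting. Apply the same map to $(I,S,(E_1,\ldots,E_K))$.

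The permutation that sorts the $E_i$ is uniform, and independent of the sorted values $E^{(1)}>\cdots>E^{(K)}$. So the result has the form $(\widetilde J_l,S+a_nE^{(l)})_{l\le k}$, where $\widetilde J$ is exchangeable and $(\widetilde J,S)$ is independent of the $E^{(l)}$. The vector $(Ke^{-E^{(l)}})_{l\le k}$ has density
\[
\frac{K!}{(K-k)!\,K^k}\Bigl(1-\frac{x_k}K\Bigr)^{K-k},\qquad0<x_1<\cdots<x_k<K.
\]
As $K\to\infty$ this converges to $e^{-x_k}$, the density of $(\Gamma_1,\ldots,\Gamma_k)$. By Scheff\'e's lemma the convergence holds in total variation. With $S_n=S+a_n\log K$, the distance in Definition \ref{De:P} is therefore at most $2\delta$ for large $K$ and all large $n$. \QED

\end{document}
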